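# Bubble trees for Ricci shrinkers of unbounded energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzano and Yudowitz proved bubble-tree convergence and an energy identity for oriented gradient Ricci shrinkers with bounded entropy and locally bounded $L^{n/2}$ curvature. We replace the energy hypothesis by a condition that is necessary and sufficient: only finitely many bubbles can form at a point if and only if the curvature is bounded in *weak* $L^{n/2}$ near it. Under this condition, and without orientability, we construct a finite tree of asymptotically conical bubbles, show that each neck follows a single Ricci-flat cone, and prove energy identities. For five-dimensional shrinkers with entropy at least $\mu_0>-\log2$, no curvature hypothesis is needed.

## 1. Introduction

Throughout, $n\ge4$ and $(M_i^n,g_i,f_i)$ are complete connected gradient shrinkers, $\mathrm{Ric}+\nabla^2f=\frac12g$, with Perelman entropy $\mu(g_i)\ge\mu_0>-\infty$. They need not be orientable. We normalise $\mathrm{Scal}+|\nabla f|^2=f$ and let $o_i$ be a minimum point of $f_i$. After passing to a subsequence, $(M_i,g_i,o_i)$ has a pointed Gromov–Hausdorff limit $(X,o)$.

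### Previous results

Haslhofer and Müller [HM] proved that $X$ is an orbifold if
$$\sup_i\int_{B(o_i,R)}|\mathrm{Rm}|^{n/2}<\infty\quad\text{for every }R,\tag{1}$$
and that (1) is automatic for $n=4$. Assuming (1) and orientability, Buzano and Yudowitz [BY, Theorem 1.2] constructed finite trees of ALE bubbles. They proved that the limiting energy is the energy of $X$ plus that of the bubbles, and deduced local diffeomorphism finiteness. Their work extends that of Anderson–Cheeger [AC] and Bando [Ba]. Later work on such trees, for example [Yu, Ya], remains in the finite-energy orbifold setting.

Without (1), the convergence is smooth off a closed singular set of codimension at least four [LLW, HLW], but these results do not describe the bubbles. For Einstein metrics, Colding and Minicozzi [CM] proved effective uniqueness of tangent cones with smooth link. For polarised Kähler–Einstein metrics, Sun [Su] studied bubbling by algebraic methods.

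### Definitions

A *point-scale sequence at* $q\in X$ is a sequence $(x_i,s_i)$, possibly indexed by a subsequence, with $M_i\ni x_i\to q$ and $0<s_i\to0$. A pointed limit of $(M_i,s_i^{-2}g_i,x_i)$ is a *blow-up at* $q$. Two point-scale sequences are *equivalent* if
$$\frac{s_i}{s_i'}+\frac{s_i'}{s_i}+\frac{d(x_i,x_i')}{s_i+s_i'}$$
is bounded, and *separated* if it tends to infinity.

The *density* at a point $y$ of a limit space is $\Theta(y)=\lim_{s\to0}\mathrm{Vol}\,B(y,s)/(\omega_ns^n)$.

A *smooth cone* is a cone $C(\Sigma,h)$ whose link $(\Sigma,h)$ is a closed connected manifold with $\mathrm{Ric}_h=(n-2)h$. The link is *rigid* if the linearisation of this equation has no nonzero trace-free, divergence-free solution. Spherical space forms are rigid, because there the linearised equation is $\nabla^*\nabla u+2u=0$.

A *bubble* is a blow-up that is not a cone, is smooth and Ricci-flat off finitely many points, and has a unique tangent cone at each singular point and at infinity, each of them a smooth cone.

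### New results

Let $W$ denote the Weyl tensor.

**Theorem A (the exact hypothesis).** *Let $M_i\ni q_i\to q\in X$. The following are equivalent, where $\delta>0$, $p$, $E$ and $N$ are independent of $i$.*

- **(a)** *No blow-up at $q$ other than $\mathbb R^n$ contains a line.*
- **(b)** *For some $p>\frac{n-1}2$ and some $\delta,E$, we have $s^{2p-n}\int_{B(x,s)}|W|^p\le E$ for all $x\in B(q_i,\delta)$ and $s\le\delta$.*
- **(c)** *For some $\delta,E$, we have $\lambda^{n/2}\,\mathrm{Vol}\{x\in B(q_i,\delta):|\mathrm{Rm}|>\lambda\}\le E$ for all $\lambda>0$.*
- **(d)** *For some $\delta,N$, there are nonempty sets $P_i$ of at most $N$ points with $|\mathrm{Rm}|\le N\,d(\cdot,P_i)^{-2}$ on $B(q_i,\delta)$.*
- **(e)** *No subsequence carries infinitely many pairwise separated point-scale sequences at $q$ with smooth non-flat limits.*

We call $q$ **tame** if (a) holds.

**Theorem B (bubble tree).** *A tame singular point $q$ is an isolated singular point of $X$. After passing to a subsequence, there is a finite rooted tree whose vertices $k$ carry pairwise separated point-scale sequences $(x_i^k,r_i^k)$ at $q$, bubbles $(V_k,z_k)$ and smooth cones $C_k=C(\Sigma_k,h_k)$, with the properties below. Write $\bar r_i^k$ for the scale of the parent of $k$. The root has parent space $X$ and $\bar r_i^k=1$.*

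1. *$(M_i,(r_i^k)^{-2}g_i,x_i^k)\to(V_k,z_k)$, smoothly off the singular points. In the parent space, $x_i^k$ converges to a singular point $y_k$. The map $l\mapsto y_l$ is a bijection from the children of $k$ to the singular points of $V_k$.*
2. *$C_k$ is both the tangent cone of $V_k$ at infinity and the tangent cone of the parent space at $y_k$. Moreover, given $\varepsilon$ and $j_0$, for $L$ large and then $i$ large, the whole neck*
$$A_i^k(L)=\{Lr_i^k\le d(x_i^k,\cdot)\le\bar r_i^k/L\}$$
*lies in an embedded annulus of $C_k$ on which $r^j|\nabla^j(g_i-g_{C_k})|\le\varepsilon$ for $j\le j_0$.*
3. *If a point-scale sequence at $q$ is separated from all the $(x_i^k,r_i^k)$, each of its limits is $\mathbb R^n$ or one of the $C_k$.*

An *energy density* is a locally Lipschitz $O(n)$-invariant function $\Phi$ of an algebraic curvature tensor, positively homogeneous of degree $n/2$. The main example is $|\mathrm{Rm}|^{n/2}$. We call $\Phi$ *transverse* if it vanishes whenever $\mathrm{Rm}(v,\cdot,\cdot,\cdot)=0$ for some $v\neq0$. Examples are the Chern–Gauss–Bonnet integrand and $\min_{|v|=1}|\mathrm{Rm}(v,\cdot,\cdot,\cdot)|^{n/2}$. Put
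$$e_k=\int_{\Sigma_k}\Phi(\mathrm{Rm}_{C_k})\big|_{r=1}\,dv_{h_k},\qquad \Lambda_i^k=\log(\bar r_i^k/r_i^k).$$

The *renormalised integral* $\int^{\rm ren}\Phi$ is defined as follows. Delete the $1/L$-balls about the singular points and, in $V_k$, the complement of $B(z_k,L)$. Integrate $\Phi$ over the rest, subtract $e_l\log L$ for each deleted piece modelled on $C_l$, and let $L\to\infty$.

**Theorem C (energy identities).** *Suppose every point of $\bar B(o,R)$ is tame and no singular point has distance exactly $R$ from $o$. Take a subsequence as in Theorem B, and let $k$ run over all vertices of all the trees over $B(o,R)$. For every energy density,*
$$\int_{B(o_i,R)}\Phi=\sum_ke_k\Lambda_i^k+o\Big(\sum_k\Lambda_i^k\Big)+O(1).$$
*If $\Phi$ is transverse, or if all the links are rigid, then the renormalised integrals exist and*
$$\lim_{i\to\infty}\Big(\int_{B(o_i,R)}\Phi-\sum_ke_k\Lambda_i^k\Big)=\int^{\rm ren}_{B(o,R)}\Phi+\sum_k\int^{\rm ren}_{V_k}\Phi .$$
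*If $\Phi$ is transverse, or if all the cones are flat, then every $e_k$ vanishes and the integrals on the right converge absolutely.*

The theorem of [BY] is the case of flat cones.

**Corollary D.** *Suppose that for some $\sigma<\infty$ and every $R$, the Weyl tensors are bounded in the Lorentz space $L^{n/2,\sigma}(B(o_i,R))$. Then all points are tame, all the $C_k$ are flat, and (1) holds. The conclusions of [BY, Theorem 1.2] hold without orientability.*

**Corollary E (no curvature hypothesis).** *Suppose $n=5$, or $n=6$ and the shrinkers are Kähler. Then every $q$ with $\Theta(q)>\frac12$ is tame. If $\mu_0>-\log2$, every point is tame.*

**Corollary F (uniformity).** *Let $\mathcal M$ be a family of $n$-dimensional shrinkers with $\mu\ge\mu_0$. Suppose that, for every convergent sequence in $\mathcal M$, all points of $B(o,R+2)$ are tame. Then the number of bubbles over $B(o,R)$ is bounded in terms of $\mathcal M$ and $R$. Each member of $\mathcal M$ contains a compact smooth domain $\Omega$ with $B(o,R)\subset\Omega\subset B(o,R+1)$, chosen from finitely many diffeomorphism types.*

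Corollary F applies to families with a uniform bound as in (b) or (c). It also applies to the family of all five-dimensional shrinkers with $\mu\ge\mu_0>-\log 2$.

**Examples.** A nodal cubic threefold is a Gromov–Hausdorff limit of smooth Kähler–Einstein cubic threefolds [LX], and its density at a node is $16/27$ (see [HS, SS]). The nodes are tame by Corollary E. Their tangent cones are not flat, since $27/16$ is not an integer. Thus Theorems B and C apply to this sequence of shrinkers, although its energy tends to infinity and (1) fails.

The range of $p$ in (b) is sharp for $n=5$. Take Kähler–Einstein del Pezzo surfaces converging to a singular orbifold [OSS], and multiply by the Gaussian line. The inequality in (b) holds with $p=2$, but (a) fails.

**Scope and credit.** For $n=4$, the gain over [BY] is only the removal of orientability and the freedom in $\Phi$. For non-rigid links we determine $\int|\mathrm{Rm}|^{n/2}$ only to leading order.

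The neck analysis adapts ideas of Colding [Co] and Colding–Minicozzi [CM]: level sets of a Green function and a Łojasiewicz inequality on the link. Here the metric is not Einstein, and we use a local almost monotone quantity that may change sign. Induction on the volume ratio follows Cheeger–Naber [CN], and combining it with a discrete set of cone densities parallels Edelen's work on minimal hypersurfaces [Ed].

## 2. Preliminaries

Fix $q$ and $q_i\to q$. By [HM], the following hold on each ball $B(o_i,R)$, uniformly in $i$:

- $f_i$ and $|\nabla f_i|$ are bounded;
- balls of radius $s\le1$ have volume at least $vs^n$;
- $\|\varphi\|_{2n/(n-2)}\le C\|\nabla\varphi\|_2$ for $\varphi$ supported in a ball of a fixed small radius.

As in [LLW], put $\hat g_i=e^{-2(f_i-f_i(q_i))/(n-2)}g_i$. The conformal change formulas give
$$(n-2)\mathrm{Ric}_{\hat g}=df\otimes df+(n-1-f)g,\qquad \Delta_{\hat g}f=e^{2(f-f(q_i))/(n-2)}\big(\tfrac n2-f\big).\tag{2}$$
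So near $q_i$ the metrics $\hat g_i$ are noncollapsed with bounded Ricci curvature. Also $\hat g_i=(1+O(d(q_i,\cdot)))g_i$, so the two sequences have the same blow-ups at $q$.

**In Sections 2–5 we use $\hat g_i$ unless $g_i$ is displayed.** Near $q$ we give $X$ the corresponding limit distance.

Let $\Theta_i(x,s)$ be the volume of $B(x,s)$ divided by that of an $s$-ball in a fixed hyperbolic comparison space. For $x$ near $q_i$ and $s$ below a fixed radius, it is continuous and nonincreasing in $s$, and it tends to $1$ as $s\to0$. We write $\Theta(y,s)$ for the limiting ratio in a limit space.

Let $\mathcal B$ be the set of blow-ups at $q$. It is compact. By diagonal arguments it is closed under rescaling, change of base point and limits, and it contains the tangent cones of $X$ at $q$. We use the following standard local results [An, CC, CN].

**(F1)** Volumes converge. If $Y\in\mathcal B$ and $\Theta(y,\cdot)$ is constant, then $Y$ is a cone with vertex $y$. Tangent cones at points and at infinity are cones. If $Y$ contains a line, it splits off $\mathbb R$.

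**(F2)** A point of a limit space is either regular, with density $1$, or singular, with density at most $1-\varepsilon_n$. Near a regular point the harmonic radii of the approximating metrics are bounded below. Limits of singular points are singular. The singular set has codimension at least four.

Suppose the harmonic radius at $x$ is at least $s$, where $s\le1$. In harmonic coordinates for $s^{-2}\hat g$, equation (2) is an elliptic system for the metric and the uniformly Lipschitz function $(f-f(x))/s$. Elliptic regularity gives, at $x$,
$$|\nabla^j\mathrm{Rm}|\le C_js^{-2-j},\qquad |\nabla^{j+1}f|+|\nabla^j\mathrm{Ric}|\le C_js^{-j}.\tag{3}$$
Hence both $g_i$ and $\hat g_i$ converge smoothly on regular parts, and blow-ups are Ricci-flat there. The conformal change of curvature involves only $\nabla^2f$ and $df\otimes df$, so at $x$ we also have
$$\big|\Phi(\mathrm{Rm}_{g})\,dv_{g}-\Phi(\mathrm{Rm}_{\hat g})\,dv_{\hat g}\big|\le Cs^{1-n}dv_{\hat g}.\tag{4}$$

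**Lemma 1.** *If $q$ is not tame, then $\mathcal B$ contains $\mathbb R^{n-d}\times C(Z)$, where $4\le d\le n-1$ and $Z^{d-1}$ is a closed connected Einstein manifold other than the unit sphere.*

*Proof.* Blow down a non-Euclidean member of $\mathcal B$ containing a line. This gives a singular cone that splits off $\mathbb R$. Choose a singular cone $\mathbb R^{n-d}\times C(Z)\in\mathcal B$ with $d$ minimal. Tangent cones at points off its axis split off one more line, so they are Euclidean. Thus $Z$ is smooth. It is connected, since otherwise $C(Z)$ would contain a line. Finally $d\ge4$ by (F2). ∎

## 3. Links and their volumes

Put $m=n-1\ge3$. For a metric $h$ on a closed $m$-manifold, let
$$S(h)=\int\big(\mathrm{Scal}_h-(m-1)(m-2)\big)dv_h,\qquad \eta(h)=\|\mathrm{Ric}_h-(m-1)h\|_{C^\ell(h)},$$
where $\ell=\ell(m)$ is a fixed large integer. If $\eta(h)=0$, then $S(h)=2(m-1)\mathrm{Vol}(h)$.

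**Lemma 2.** *Suppose $\eta(h_0)=0$. There are $C$ and $\gamma\in(0,1]$ such that every smooth $h$ sufficiently $C^{\ell+2}$-close to $h_0$ satisfies*
$$|S(h)-2(m-1)\mathrm{Vol}(h_0)|\le C\eta(h)^{1+\gamma}.$$
*If $h_0$ is rigid, then $h$ is isometric to a metric $h_0+u$ with $\|u\|_{C^2}\le C\eta(h)$.*

*Proof.* We use the Łojasiewicz–Simon inequality [FM, Theorem 2] in the following form. Suppose a $C^2$ functional $\mathcal S$ near $0\in H^{\ell+2}$ has an analytic $L^2$-gradient with values in $H^\ell$. Suppose this gradient vanishes at $0$ and its derivative there is Fredholm of index zero. Then, near $0$,
$$|\mathcal S(u)-\mathcal S(0)|\le C\|\nabla\mathcal S(u)\|_{H^\ell}^{1+\gamma}\quad\text{for some }\gamma\in(0,1].$$

Let $\delta_0$ be the divergence operator of $h_0$, and take $\mathcal S(u)=S(h_0+u)+\frac12\|\delta_0u\|_{L^2}^2$. The gradient of $S$ at $h$ is $-T+\frac12(\mathrm{tr}\,T)h$, where $T=\mathrm{Ric}_h-(m-1)h$. This expression determines $T$, since $m\ge3$. The gradient of $\mathcal S$ is analytic because $H^\ell$ is an algebra. Its derivative at $0$ is the self-adjoint operator $\mathcal L+\delta_0^*\delta_0$, where $\mathcal L$ is the Hessian of $S$. The Bianchi identity gives $\delta_0\mathcal L=0$.

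Suppose the symbol of this operator at $\xi\ne0$ kills $u$. Applying the symbol of $\delta_0$ gives $u(\xi,\cdot)=0$. The symbol of the linearised Ricci tensor then gives $|\xi|^2u+(\mathrm{tr}\,u)\,\xi\otimes\xi=0$, and so $u=0$. The operator is therefore elliptic, hence Fredholm of index zero.

By the Ebin–Palais slice theorem [Eb], $h$ is isometric to $h_0+u$ with $\delta_0u=0$ and $u$ small in $H^{\ell+2}$. For this $u$ we have $\mathcal S(u)=S(h)$ and $\|\nabla\mathcal S(u)\|_{H^\ell}\le C\eta(h)$. This proves the first claim.

Now suppose $(\mathcal L+\delta_0^*\delta_0)u=0$. Applying $\delta_0$ and integrating by parts gives $\delta_0u=0$, so $u$ solves the linearised Einstein equation. Its trace satisfies $-\Delta\,\mathrm{tr}\,u=(m-1)\mathrm{tr}\,u$, and so vanishes by Lichnerowicz's bound $\lambda_1\ge m$. If $h_0$ is rigid, then $u=0$. The inverse function theorem applied to $\nabla\mathcal S$ gives the second claim. ∎

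**Lemma 3.** *Let $q$ be tame. Every cone in $\mathcal B$ is a smooth cone. Their links form a compact family in the smooth topology, and their vertex densities form a finite set $\mathcal D$. Every $Y\in\mathcal B$ has finitely many singular points, and singular points of $X$ do not accumulate at $q$.*

*Proof.* A tangent cone at a non-vertex point of a cone contains a line, so it is $\mathbb R^n$. Hence the link is smooth. It is connected, since otherwise the cone would be a non-Euclidean blow-up containing a line.

Cones pointed at a vertex form a closed subset of $\mathcal B$. Along a convergent sequence of them, the metrics converge smoothly on annuli by (F2). So do the functions $r^2$, which solve $\Delta r^2=2n$. Hence the links converge smoothly. By Lemma 2 with $\eta=0$, volume is locally constant on this compact family, so $\mathcal D$ is finite.

If singular points accumulated at a point of $Y$, at infinity in $Y$, or at $q$, rescaling would give a cone in $\mathcal B$ with a singular point at distance one from its vertex. This is impossible. ∎

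## 4. Necks

Let $q$ be tame, $x_i\to q$, $\bar r_i\le1$ and $r_i/\bar r_i\to0$. A *neck scale* is a sequence $s_i$, possibly along a subsequence, with $s_i/r_i\to\infty$ and $s_i/\bar r_i\to0$. Put
$$A_i(L)=\{Lr_i\le d(x_i,\cdot)\le\bar r_i/L\},\qquad I_i(L)=[\log(Lr_i),\log(\bar r_i/L)].$$
We write $\Psi$ for any quantity with $\lim_{L\to\infty}\limsup_{i\to\infty}|\Psi|=0$.

**Proposition 4.** *Suppose $\Theta_i(x_i,s_i)\to\theta$ for every neck scale. After passing to a subsequence, there is a smooth cone $C=C(\Sigma,h)$ with the following properties.*

**(i)** *$(M_i,s_i^{-2}g_i,x_i)\to C$ for every neck scale, and $A_i(L)$ has a parametrisation as in Theorem B(2).*

**(ii)** *Let $e=\int_\Sigma\Phi(\mathrm{Rm}_C)|_{r=1}$. Uniformly for $Lr_i\le s\le s'\le\bar r_i/L$,*
$$\Big|\int_{s\le d_{g_i}(x_i,\cdot)\le s'}\Phi(\mathrm{Rm}_{g_i})\,dv_{g_i}-e\log\frac{s'}s\Big|\le\Psi\cdot\Big(1+\log\frac{s'}{s}\Big).$$
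*If $\Phi$ is transverse or $h$ is rigid, the right side can be replaced by $\Psi$.*

*Proof.* By (F1) and Lemma 3, every limit at a neck scale is a smooth cone based at its vertex, with link of volume $F:=n\omega_n\theta$.

**Step 1: a radial function.** Let $G_i$ be the Dirichlet Green function, with pole $x_i$, of a ball of fixed small radius about $x_i$. The Sobolev inequality gives Gaussian upper bounds for the Dirichlet heat kernel [Da], and hence $G_i\le Cd(x_i,\cdot)^{2-n}$.

At a neck scale, $s_i^{n-2}G_i$ subconverges smoothly to a harmonic function $G$ on the punctured cone, with $0\le G\le Cr^{2-n}$. Expand $G$ in eigenfunctions of the link. Each coefficient is a combination of $r^\alpha$ and $r^{2-n-\alpha}$, where $\alpha=0$ for the constant eigenfunction and $\alpha>0$ otherwise. The bound forces $G=cr^{2-n}$. The flux of $G_i$ is $1$, so $c=1/((n-2)F)$.

Dropping the index $i$, define $b$, $w$, $\nu$ and $B$ by
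$$G_i=\frac{b^{2-n}}{(n-2)F},\qquad w=|\nabla b|,\qquad \nu=\frac{\nabla b}w,\qquad B=\nabla^2\big(\tfrac12b^2\big)-w^2\hat g .$$
At every neck scale, $b/s_i$ subconverges smoothly to $r$. Arguing by contradiction with a diagonal sequence, we obtain
$$\sup_{A_i(L)}\Big(\Big|\frac{b}{d(x_i,\cdot)}-1\Big|+|w-1|+b^j|\nabla^jB|\Big)=\Psi\quad\text{for each }j.$$
In the same way, the harmonic radius on $A_i(L_0)$ is at least $cb$, for a fixed large $L_0$ and all large $i$.

For $t\in I_i(2L_0)$, the set $\Sigma_t=\{b=e^t\}\cap A_i(L_0)$ is a closed hypersurface enclosing $x_i$. The flow of $b\nabla b/w^2$ identifies these hypersurfaces with one manifold $\Sigma$, and
$$\hat g=e^{2t}(w^{-2}dt^2+h_t),\qquad \int_\Sigma w\,dv_{h_t}=F.\tag{5}$$
The second identity is the flux condition. For $t\in I_i(L)$, the metric $h_t$ is $\Psi$-close in each $C^j$, up to diffeomorphism, to one of the links of volume $F$ from Lemma 3. That link may still depend on $t$.

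**Step 2: identities.** Since $b^{2-n}$ is harmonic, $\Delta(b^2/2)=nw^2$, so $B$ is trace-free. Differentiating $|\nabla(b^2/2)|^2=b^2w^2$, and commuting derivatives, gives respectively
$$b\nabla w=B(\nu,\cdot),\qquad \operatorname{div}B=(n-1)\nabla w^2+b\,\mathrm{Ric}(\nabla b,\cdot).\tag{6}$$
The first identity says $\frac12b^2\nabla w^2=B(b\nabla b,\cdot)$. Taking its divergence and using the second gives
$$b^2\Delta w^2-2(n-2)b\langle\nabla b,\nabla w^2\rangle=2|B|^2+2b^2\mathrm{Ric}(\nabla b,\nabla b).$$
This is equivalent to Colding's formula
$$\Delta(w^2b^{2-n})=2b^{-n}\big(|B|^2+b^2\mathrm{Ric}(\nabla b,\nabla b)\big).\tag{7}$$
Commuting the Hessian with the Lichnerowicz Laplacian gives
$$\Delta B+\mathrm{Rm}*B=n\nabla^2w^2-(\Delta w^2)\hat g+\nabla\mathrm{Ric}*b\nabla b.\tag{8}$$
By (6), the two terms containing $w^2$ are linear in $B$ and $\nabla B$.

Define
$$Q(t)=\int_\Sigma|B|^2dv_{h_t}+e^{2t},\qquad D(t)^2=\int_{t-1}^{t+1}Q.$$
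Then $e^t\le CD(t)$ and $\sup_{I_i(L)}D=\Psi$.

Fix $t$ and rescale the metric by $e^{-2t}$, so that $b=1$ on $\Sigma_t$. By (3), the Ricci tensor and its derivatives are now $O(e^{2t})$, hence $O(D^2)$. Equation (8) is a linear elliptic system for $B$ with uniformly smooth coefficients and source $O(e^{2t})$. Interior estimates give
$$|\nabla^jB|\le C_jD(t)\quad\text{along }\Sigma_t.\tag{9}$$

**Step 3: geometry of a level set.** Keep this rescaling. Error terms below are bounded in every $C^j(\Sigma_t)$.

Let $\bar w$ be the mean of $w$ on $(\Sigma,h_t)$. By (6) and (9), $w=\bar w+O(D)$. The Ricci identity for $\nabla(b^2/2)$ expresses $\mathrm{Rm}(\cdot,\cdot)\nabla(b^2/2)$ through $\nabla B$ and $\nabla w^2$. Hence
$$\mathrm{Rm}(\nu,\cdot,\cdot,\cdot)=O(D).$$
The second fundamental form of $\Sigma_t$ is $wh_t+w^{-1}B|_{T\Sigma}$, and $\mathrm{tr}_\Sigma B=-B(\nu,\nu)$. The Gauss equations give
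$$\mathrm{Ric}_{h_t}=(m-1)\bar w^2h_t+O(D),$$
$$\mathrm{Scal}_{h_t}=m(m-1)w^2-2(m-1)B(\nu,\nu)+O(D^2).\tag{10}$$
Put $\tilde h_t=\bar w^2h_t$. Then $\eta(\tilde h_t)\le CD(t)$. In corresponding orthonormal frames, the Gauss equations also give
$$\mathrm{Rm}=\bar w^2\,\mathrm{Rm}_{C(\Sigma,\tilde h_t)}\big|_{r=1}+O(D).\tag{11}$$

**Step 4: an almost monotone quantity.** In the unscaled metric, set
$$\mathcal E(t)=-\frac1{n-2}\int_{\Sigma_t}\partial_\nu(w^2b^{2-n})=\int_\Sigma\Big(w^3-\frac{2wB(\nu,\nu)}{m-1}\Big)dv_{h_t}.$$
By (7), the coarea formula and the Ricci bound,
$$\mathcal E'(t)=-\frac2{n-2}\int_\Sigma\frac{|B|^2+b^2\mathrm{Ric}(\nabla b,\nabla b)}{w}\,dv_{h_t}\le-c\int_\Sigma|B|^2dv_{h_t}+Ce^{2t}.\tag{12}$$

Let $\beta=\int_\Sigma B(\nu,\nu)\,dv_{h_t}$, so $\beta=O(D)$. By (5), $\bar w\,\mathrm{Vol}(h_t)=F$. Since $w-\bar w$ has mean zero, the definition of $\mathcal E$ and (10) give
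$$\mathcal E=F\bar w^2-\frac{2\bar w\beta}{m-1}+O(D^2),$$
$$S(\tilde h_t)=2(m-1)\big(F\bar w^{m-1}-\beta\bar w^{m-2}\big)+O(D^2).$$
Raise $\mathcal E/F$ to the power $(m-1)/2$. The terms linear in $\beta$ agree, and so
$$S(\tilde h_t)=2(m-1)F\,(\mathcal E/F)^{(m-1)/2}+O(D^2).$$
Finitely many neighbourhoods from Lemma 2 cover the compact family of links of volume $F$. Since $\mathcal E/F$ is close to $1$, we obtain, with uniform $C$ and $\gamma\in(0,1]$,
$$|\mathcal E(t)-F|\le CD(t)^{1+\gamma}.\tag{13}$$

**Step 5: $D$ has small integral.** Put $H(t)=\mathcal E(t)-F-Ke^{2t}$, with $K$ a large constant. By (12) and (13),
$$H'\le-cQ,\qquad |H|\le CD^{1+\gamma}.$$
Let $a=H(t-1)-H(t+1)$. For $L$ and $i$ large, $cD(t)^2\le a\le1$. Every $u\in[H(t+1),H(t-1)]$ therefore satisfies
$$|u|\le|H(t)|+a\le Ca^{(1+\gamma)/2}.$$
Define $\psi(u)=\int_0^u|v|^{-1/(1+\gamma)}dv$. This is finite for both signs of $u$, because $\gamma>0$. Then
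$$\psi(H(t-1))-\psi(H(t+1))\ge c\,a\cdot a^{-1/2}\ge cD(t).$$
Integrate in $t$. The left side telescopes, giving
$$\int_{I_i(L)}D(t)\,dt\le C\sup_{I_i(L/3)}|\psi(H)|=\Psi.\tag{14}$$
This bound does not depend on the length of the neck.

**Step 6: proof of (i).** The formula for the second fundamental form gives $\partial_th_t=2e^{-2t}w^{-2}B|_{T\Sigma}$. By (9),
$$\|\partial_th_t\|_{C^j(h_t)}\le C_jD(t).$$
Integrate using (14), first for the metrics, then for their connections, and inductively for higher derivatives. This yields
$$\|h_t-h_{t'}\|_{C^j(h_{t'})}=\Psi\quad\text{uniformly for }t,t'\in I_i(L).$$

Let $t_i$ be the midpoint of $I_i(1)$. Pass to a subsequence along which $h_{t_i}$ converges, after diffeomorphisms, to a link metric $h$. Then $h_t$ is $\Psi$-close to $h$ throughout $I_i(L)$. By (5), (6) and (9), $\hat g_i$ is $\Psi$-close to $e^{2t}(dt^2+h)$ in every scale-invariant $C^j$ norm. The same holds for $g_i$, by (3) and the normalisation of the conformal factor. This proves (i).

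**Step 7: proof of (ii).** For any metric $h'$ on $\Sigma$, put
$$e(h')=\int_\Sigma\Phi(\mathrm{Rm}_{C(\Sigma,h')})\big|_{r=1}\,dv_{h'}.$$
This is diffeomorphism invariant and locally Lipschitz in $C^2$. By (4), (5), (11) and homogeneity,
$$\int_{t_1\le\log b\le t_2}\Phi(\mathrm{Rm}_{g_i})\,dv_{g_i}=\int_{t_1}^{t_2}\big(e(\tilde h_t)+O(D(t))\big)dt.$$
The error integrates to $\Psi$ by (14). Replacing $b$ by $d_{g_i}(x_i,\cdot)$ changes the left side by $\Psi$, because their ratio is $1+\Psi$ and the integrand is bounded by $C\,dt\,dv_h$.

By Step 6, $e(\tilde h_t)=e+\Psi$, which gives the first estimate. If $\Phi$ is transverse, then $e(h')=0$ for every $h'$, since the radial direction is null for the curvature of any cone. If $h$ is rigid, Lemma 2 gives $|e(\tilde h_t)-e|\le CD(t)$, and (14) applies again. ∎

## 5. Proof of Theorem B

The point $q$ is an isolated singular point by Lemma 3.

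**Constructing one vertex.** Let $Y$ be either $X$, with $\bar r_i=1$ and $y=q$, or an already constructed blow-up at scale $\bar r_i$, with a singular point $y$. Choose $y_i\to y$. Put $\theta=\Theta(y)\in\mathcal D$. Since $\theta<1\in\mathcal D$, there is a next element $\theta^+$ of $\mathcal D$. Fix $\theta'\in(\theta,\theta^+)$.

Choose a small $\rho>0$ such that $y$ is the only singular point of $\bar B(y,2\rho)$. For $x\in\bar B(y_i,\rho\bar r_i)$, let
$$\sigma_i(x)=\sup\{s\le\rho\bar r_i:\Theta_i(x,s)\ge\theta'\}.$$
Since $M_i$ is smooth, $\inf\sigma_i>0$. Choose $x_i$ with $r_i:=\sigma_i(x_i)\le2\inf\sigma_i$.

We have $\Theta(y,s)\le\theta<\theta'$ for $s>0$. Hence $\sigma_i(y_i)/\bar r_i\to0$, so $r_i/\bar r_i\to0$ and $\Theta_i(x_i,r_i)=\theta'$. By monotonicity, any limit point of $x_i$ in $Y$ has density at most $\theta'<1$. Thus $x_i\to y$.

Pass to a subsequence along which the blow-up $(V,z)$ at $(x_i,r_i)$ exists. The near-minimality of $r_i$ gives $\Theta(z',\frac12)\ge\theta'$ for every $z'\in V$. All densities lie in $\mathcal D$, so
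$$\Theta(z')\ge\theta^+\quad\text{for every }z'\in V.\tag{15}$$

For any neck scale $s_i$, fixed large $L$ and large $i$,
$$\Theta_i(x_i,\bar r_i/L)\le\Theta_i(x_i,s_i)\le\Theta_i(x_i,Lr_i)\le\theta'.\tag{16}$$
As $i\to\infty$ and then $L\to\infty$, the first term tends to $\theta$ and the third to the asymptotic volume ratio of $V$. That ratio lies in $\mathcal D\cap[\theta,\theta']$, so it equals $\theta$. By (15), $V$ is not a cone.

By (16), $\Theta_i(x_i,s_i)\to\theta$ at every neck scale, so Proposition 4 provides a cone $C$. Every tangent cone of $V$ at infinity, and every tangent cone of $Y$ at $y$, is a limit at some neck scale by a diagonal argument. All of them therefore equal $C$.

**Iteration.** Start at $q$ and repeat the construction at each singular point of each new space. Each space has finitely many singular points. By (15) the density increases within the finite set $\mathcal D$ at each generation. So the tree is finite, with at most $|\mathcal D|$ generations. This proves (1) and (2), and shows that each $V_k$ is a bubble.

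If $k$ is an ancestor of $l$, then $r_i^l/r_i^k\to0$. If neither is an ancestor of the other, they lie over distinct singular points of their last common ancestor, and
$$d(x_i^k,x_i^l)/(r_i^k+r_i^l)\to\infty.\tag{17}$$
So the sequences are pairwise separated.

**No bubble is missed.** Let $x_i\to q$ and $0\le s_i\to0$. Put $d_i^k=d(x_i,x_i^k)+s_i$, and pass to a subsequence along which all ratios below converge in $[0,\infty]$. Choose a deepest vertex $k$ with $d_i^k/\bar r_i^k\to0$; the root has this property. Put $\rho_i=\max(d_i^k,r_i^k)$.

The blow-up at $(x_i^k,\rho_i)$ is $C_k$ if $d_i^k/r_i^k\to\infty$, and is a rescaling of $V_k$ otherwise. We may assume that $x_i$ converges in it to a point $x_\infty$.

If $s_i/\rho_i$ has a positive limit, then $(x_i,s_i)$ has limit $C_k$ in the first case, and is equivalent to $(x_i^k,r_i^k)$ in the second.

If $s_i/\rho_i\to0$, then $x_\infty$ is regular. In the first case it has distance one from the vertex. In the second, $x_\infty=y_l$ for a child $l$ would give $d_i^l/\bar r_i^l\to0$, contrary to the choice of $k$. Thus, when $s_i>0$, the blow-up at $(x_i,s_i)$ is $\mathbb R^n$. This proves (3). ∎

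Taking $s_i=0$ in the last argument gives $|\mathrm{Rm}_{g_i}|(x_i)\le C\rho_i^{-2}\le Cd(x_i,x_i^k)^{-2}$ along a subsequence of any sequence $x_i\to q$. Choose $\delta$ so that $\bar B(q,2\delta)\setminus\{q\}$ is regular. Then, along the subsequence of Theorem B,
$$\sup_i\ \sup_{B(q_i,\delta)}|\mathrm{Rm}_{g_i}|\cdot\min_kd(\cdot,x_i^k)^2<\infty.\tag{18}$$

## 6. Proof of Theorem A

All five conditions hold at a regular point, so assume $q$ is singular.

**(a)⇒(d).** Fix $\delta$ as in (18); it depends only on $X$ and $q$. Let $N_i$ be the least integer for which (d) holds on $M_i$. By (18), every subsequence has a further subsequence along which $N_i$ is bounded. So $N_i$ is bounded.

**(d)⇒(c).** The set in (c) is covered by $N$ balls of radius $(N/\lambda)^{1/2}$. Apply volume comparison for $\hat g_i$.

**(c)⇒(b).** Take $\frac{n-1}2<p<\frac n2$. Integrating the distribution function gives $\int_U|\mathrm{Rm}|^p\le C\,\mathrm{Vol}(U)^{1-2p/n}$ for $U\subset B(q_i,\delta)$. Apply this to balls, after shrinking $\delta$.

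**(b)⇒(a).** We use a theorem of Chen and Donaldson [CD, Theorem 1], whose proof is local:

> Let $2<d\le n$, and let $\Gamma\subset SO(d)$ be a nontrivial finite group acting freely on $S^{d-1}$. If a unit ball in a noncollapsed $n$-manifold with $|\mathrm{Ric}|\le n-1$ is sufficiently Gromov–Hausdorff close to the unit ball about the origin of $\mathbb R^{n-d}\times\mathbb R^d/\Gamma$, then $\int|\mathrm{Rm}|^{d/2}\ge\zeta$ on it. Here $\zeta>0$ depends only on $n$ and the noncollapsing constant.

Suppose (a) fails. Let $Y=\mathbb R^{n-d}\times C(Z)$ be given by Lemma 1, as a limit of metrics $s_i^{-2}\hat g_i$. We claim there is $\zeta'>0$ such that, for every point $y$ on the axis and $y_i\to y$,
$$\liminf_i\int_{B(y_i,1)}|\mathrm{Rm}|^p\ge\zeta'\tag{19}$$
in these rescaled metrics.

If $C(Z)$ is not flat, this follows from smooth convergence off the axis. Otherwise $Z=S^{d-1}/\Gamma$. If $d$ is even, then $\Gamma\subset SO(d)$, and (19) follows from [CD] and Hölder's inequality, since $p>d/2$.

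If $d$ is odd, then $\Gamma=\{\pm1\}$. A slicing argument, as in [CN], excludes this case. Approximate the projection $Y\to\mathbb R^{n-d}$ uniformly on a large ball by smooth maps on $M_i$. Arrange that they equal the projection, under the smooth convergence, near the hypersurface at distance one from the axis. The part of a regular fibre inside that hypersurface is then a compact manifold with boundary $\mathbb{RP}^{d-1}$. This is impossible, because $\chi(\mathbb{RP}^{d-1})=1$ is odd. So (19) holds.

Conformal invariance of $W$ and (2) give $|\mathrm{Rm}_{\hat g_i}|\le C(|W_{g_i}|+1)$. Place $L$ disjoint unit balls along the axis, inside a ball of radius $4L$. By (19) and (b), letting $i\to\infty$,
$$L\zeta'\le CL^{n-2p}.$$
Since $n-2p<1$, this fails for large $L$.

**(a)⇒(e).** Suppose (e) fails along some subsequence. Pass to a further subsequence carrying a tree with $N$ vertices, and select $N+1$ of the separated sequences. Their limits are smooth and non-flat, so are neither $\mathbb R^n$ nor any $C_k$. By Theorem B(3), after passing to a subsequence each is equivalent to the sequence of a vertex. Two are then equivalent to each other, a contradiction.

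**(e)⇒(a).** If (a) fails, the blow-up $Y$ of Lemma 1, obtained at a scale $s_i$, has infinitely many singular points $y^1,y^2,\dots$. The rescaled curvature tends to infinity at points converging to $y^j$, since bounded curvature and noncollapsing would make $y^j$ regular.

The usual point-picking argument gives $x_i^j\to y^j$ and $s_i^j=|\mathrm{Rm}|(x_i^j)^{-1/2}=o(s_i)$ such that
$$|\mathrm{Rm}|\le4(s_i^j)^{-2}\quad\text{on }B(x_i^j,K_i^js_i^j),\qquad K_i^j\to\infty .$$
Along a diagonal subsequence, all these point-scale sequences have smooth non-flat limits. They are pairwise separated because the $y^j$ are distinct. So (e) fails. ∎

## 7. Proof of Theorem C

The singular points of $\bar B(o,R)$ form a closed discrete set, so there are finitely many. Fix $L$ large. For large $i$, up to null sets, $B(o_i,R)$ is the disjoint union of the necks $A_i^k(L)$ and the bodies
$$B(o_i,R)\setminus\bigcup_{k\text{ a root}}B(x_i^k,1/L),\qquad B(x_i^k,Lr_i^k)\setminus\bigcup_{l\text{ a child of }k}B(x_i^l,r_i^k/L).$$
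The integral of $\Phi$ is scale invariant, the convergence on the bodies is smooth, and distance spheres have measure zero. So each body integral converges to the corresponding truncated integral on $X$ or $V_k$. The first estimate of Proposition 4(ii) now gives the first assertion.

Suppose $\Phi$ is transverse or all the links are rigid. For $L'>L$, apply the second estimate of Proposition 4(ii) between the radii $Lr_i^k$ and $L'r_i^k$, and between the radii $\bar r_i^k/L'$ and $\bar r_i^k/L$. Letting $i\to\infty$ shows that the expressions defining the renormalised integrals are Cauchy in $L$.

The same estimate on the whole neck gives
$$\int_{A_i^k(L)}\Phi=e_k\Lambda_i^k-2e_k\log L+\Psi.$$
Assign one term $-e_k\log L$ to each of the two bodies adjacent to this neck. Sum over all pieces, let $i\to\infty$, and then let $L\to\infty$. This proves the identity.

If $\Phi$ is transverse or the cones are flat, then $e_k=0$ for both $\Phi$ and $|\Phi|$. Applying the above to the energy density $|\Phi|$ gives absolute convergence. ∎

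## 8. Proofs of the corollaries

**Corollary D.** Since $L^{n/2,\sigma}\subset L^{n/2,\infty}$, the proof of (c)⇒(b) applied to $W$ shows that every point is tame. The $L^{n/2,\sigma}$ norm of $W$ is scale invariant, so by Fatou's lemma it is finite on every blow-up.

On a non-flat smooth cone, $\mathrm{Vol}\{|W|>\lambda\}=c\lambda^{-n/2}$ with $c>0$, so this norm is infinite. Hence all the $C_k$ are flat. Theorem C gives the energy identity of [BY]. Since it applies to a subsequence of every subsequence, it also gives (1).

Given (1), $X$ is an orbifold by [HM]. The $V_k$ are ALE orbifolds of the order stated in [BY], by [BY, Theorem 2.6], which does not assume orientability. They are non-flat, because a flat ALE orbifold is a cone. The remaining conclusions are Theorem B and Corollary F. ∎

**Corollary E.** Suppose $q$ is not tame, and take $Y=\mathbb R^{n-d}\times C(Z)$ from Lemma 1. If $n=5$, then $d=4$.

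In the Kähler case with $n=6$, suppose $d=5$. The complex structures subconverge to a parallel complex structure on the regular part of $Y$. Applying it to the $\mathbb R$-direction gives a parallel unit vector field on the regular part of $C(Z)$. Its radial component is a nonzero function $\varphi$ on $Z$ with $\nabla^2\varphi=-\varphi\,g_Z$. By Obata's theorem $Z$ is the unit sphere, a contradiction.

So in both cases $d=4$, and $Y=\mathbb R^{n-4}\times\mathbb R^4/\Gamma$ with $|\Gamma|\ge2$. Volume monotonicity gives $\Theta(q)\le1/|\Gamma|\le\frac12$.

Li and Wang [LW] proved that, on any shrinker, for all $\tau>0$ and all compactly supported Lipschitz $u$ with $\int u^2=1$,
$$\int\big(\tau(4|\nabla u|^2+\mathrm{Scal}\,u^2)-u^2\log u^2\big)-n-\tfrac n2\log(4\pi\tau)\ge\mu(g).$$
Take $\tau=s_i^2$, where $s_i$ is the scale producing $Y$. The inequality passes to test functions supported in the regular part of $Y$, with $\tau=1$ and right side $\mu_0$. The axis has zero capacity, so cutting off allows the choice $u^2=|\Gamma|(4\pi)^{-n/2}e^{-|x|^2/4}$. The left side then equals $-\log|\Gamma|$. Hence $\mu_0\le-\log2$. ∎

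**Corollary F.** Consider all blow-ups over $\bar B(o,R+1)$ of all convergent sequences in $\mathcal M$. By diagonalisation this class is compact and has the closure properties of $\mathcal B$. The proof of Lemma 3 shows that it has finitely many cone densities. This bounds the number of generations in every tree.

Next, there is $N$ such that each member of $\mathcal M$ satisfies $|\mathrm{Rm}|\le Nd(\cdot,P)^{-2}$ on $B(o,R+1)$, for some set $P$ of at most $N$ points. Otherwise a convergent sequence of counterexamples would contradict Theorem A(d), applied to a finite cover of $\bar B(o,R+1)$.

A leaf $V_k$ is smooth, has Euclidean volume growth and is not $\mathbb R^n$, so it is non-flat. Hence some point of $P_i$ lies within $O(r_i^k)$ of $x_i^k$. By (17), different leaves require different points. So there are at most $N$ leaves, and the number of bubbles is bounded.

For the last claim, take any sequence in $\mathcal M$. Pass to a subsequence with trees at all singular points of $\bar B(o,R+1)$. Choose a compact domain in $B(o,R+1)\subset X$ that contains $\bar B(o,R)$ in its interior and has smooth boundary in the regular part. Let $\Omega_i\subset M_i$ be the corresponding domains.

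Fix $L$ large, and cut each neck along the hypersurfaces $\Sigma_t$ at the two endpoints of $I_i(L)$. The neck pieces are products $\Sigma_k\times[0,1]$. After rescaling and passing to a subsequence, the other pieces converge smoothly as manifolds with boundary. By Step 6 of Proposition 4, the gluing maps and their inverses have uniformly bounded derivatives of all orders. They therefore subconverge smoothly and are eventually isotopic. So infinitely many $\Omega_i$ are diffeomorphic.

Enumerate the countably many diffeomorphism types of compact manifolds with boundary. If no finite list sufficed, we could choose $M_i\in\mathcal M$ containing no admissible domain of the first $i$ types. This contradicts the previous paragraph. ∎
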